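\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\Hom{\mathrm{Hom}}
\def\hom{\mathrm{hom}}
\def\Lin{\mathrm{Lin}}
\def\Con{\mathrm{Con}}
\def\dd{\mathrm{d}}
\def\ev{\mathrm{ev}}
\def\ad{\mathrm{ad}}
\def\pr{\mathrm{pr}}
\def\inc{\mathrm{in}}
\def\HM{{}^H\mathscr{M}}
\def\DD{\mathscr{D}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\bbZ{\mathbb{Z}}
\def\bbC{\mathbb{C}}
\def\sk{\vspace{2mm}}

\title{\Large Lifting connections in quasi-Hopf representation categories:\\[1mm]
Classification and uniqueness}
\author{Claude}
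\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Barnes, Schenkel and Szabo gave a prescription for lifting arbitrary connections to tensor products and internal homomorphisms. It requires a quasitriangular quasi-Hopf algebra, a braided commutative algebra and symmetric bimodules. We drop these three hypotheses and classify all natural, associative prescriptions which extend the tensor product of differentials and are compatible with currying. Up to a unique reparametrization of connections, they correspond to normalized functorial lax half-braidings on the free bimodules. We show that one hexagon identity suffices for the lifting theorem and that this identity is necessary. For cochain twist quantizations of manifolds we obtain an exact criterion for uniqueness. In particular, the known prescription is the only one on Moyal-Weyl space and on the nonassociative $R$-flux phase space.
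\end{abstract}

\paragraph*{Keywords:} nonassociative geometry, connections, quasi-Hopf algebras, Drinfeld centre
\paragraph*{MSC 2020:} 16T05, 18M15, 46L87, 53D55

\tableofcontents

\section{Introduction and summary}

In Riemannian geometry one has to extend a connection from one vector bundle to all tensor bundles built out of it. On a noncommutative or nonassociative space this step is not automatic. The standard remedy is to use only bimodule connections~\cite{Mourad,DVM}, or only equivariant ones~\cite{BeggsMajid}. These classes are often too small when the connection is a dynamical field, as it is in the gravity theories suggested by non-geometric string backgrounds~\cite{MSS,ADS}.
\sk

Aschieri and Schenkel~\cite{AS} found that an $R$-matrix allows one to lift \emph{any} two connections on quasi-commutative bimodules to their tensor product. Barnes, Schenkel and Szabo~\cite{BSS1,BSS2} carried this over to a quasitriangular quasi-Hopf algebra $H$. Their main result~\cite[Theorems 4.8, 4.9 and 4.14]{BSS2} provides an associative lift to $V\otimes_AW$ and a lift to $\hom_A(V,W)$, for symmetric bimodules $V,W$ over a braided commutative algebra $A$. These constructions underlie later work on Levi-Civita connections and Bianchi identities~\cite{ADS,AschieriLC,AschieriB}. They give sufficient conditions and one formula. In this paper we give a necessary and sufficient condition for lifts to exist, and we find all of them.
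\sk

Section~\ref{sec:prelim} describes our setting. The quasi-Hopf algebra $H$ and the differential calculus $(A,\dd)$ are arbitrary. The bimodules range over any category which has free objects and is closed under the relevant constructions. The category of all bimodules and the category used in~\cite{BSS2} are both of this kind.
\sk

In Section~\ref{sec:lifts} we define lifting prescriptions by four axioms, none of which mentions a braiding. Our main result, Theorem~\ref{theo:main}, is a bijection between lifting prescriptions and pairs $(\sigma,\theta)$. Here $\sigma$ is a functorial lax half-braiding on the free bimodules and $\theta$ is a natural reparametrization of connections. The proof uses jet bimodules, in the spirit of~\cite{Atiyah}, to reduce a prescription to its linear part. The linear part is a Tambara module, and the link between Tambara modules and the Drinfeld centre is due to~\cite{Tambara,PastroStreet}. A similar link appears in~\cite{MorrisonPenneys}, where monoidal categories enriched in a braided category are described by braided oplax monoidal functors to the centre. Our functor to the centre need not be monoidal, and its source need not be braided.
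\sk

Section~\ref{sec:existence} concerns existence. We prove the lifting theorem of~\cite{BSS2} for an $R$-matrix which satisfies only one of the two hexagon identities, the other being needed only on $A$, and for bimodules which satisfy only one of the two symmetry conditions (Theorem~\ref{theo:half}). For quasitriangular Hopf algebras a one-sided symmetry condition was already used in~\cite{AS}. The remaining hexagon identity is necessary (Theorem~\ref{theo:necessary}). This yields quasi-Hopf algebras which have no $R$-matrix but do admit lifts, and others which admit no lifts over a classical manifold. On the other hand, \emph{every} finite-dimensional quasi-Hopf algebra admits lifts over its nonassociative matrix algebra (Theorem~\ref{theo:matrix}). We also show that for one-sided symmetric bimodules, and hence in the whole triangular case, every lift to tensor products comes with a unique lift to internal homomorphisms (Theorem~\ref{theo:auto}).
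\sk

Section~\ref{sec:uniqueness} treats uniqueness in the setting of~\cite{BSS2}. A prescription which is compatible with the braiding exists precisely when the braiding of bimodules is a symmetry. It is then that of~\cite{BSS2} up to reparametrization (Theorem~\ref{theo:comm}). For cochain twist quantizations of manifolds, to any finite order in $\hbar$, we decide uniqueness without assuming this compatibility (Theorem~\ref{theo:manifold}). For the Moyal-Weyl and $R$-flux twists, and for all twists based on the Lie algebra of all vector fields, there is exactly one lifting prescription.

\section{\label{sec:prelim}Categorical preliminaries}

Let $k$ be a commutative ring. Let $H$ be a quasi-Hopf algebra over $k$ with associator $\phi$ and quasi-antipode $(S,\alpha,\beta)$, in the conventions of~\cite{BSS1}. Thus $S$ is an anti-automorphism and
\begin{equation}\label{eqn:antipode}
S(h_{(1)})\,\alpha\,h_{(2)}=\epsilon(h)\,\alpha~,\qquad h_{(1)}\,\beta\,S(h_{(2)})=\epsilon(h)\,\beta~,\qquad
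\phi^{(1)}\,\beta\,S(\phi^{(2)})\,\alpha\,\phi^{(3)}=1~.
\end{equation}
No $R$-matrix is assumed.

\subsection{Algebras and bimodules}

As in~\cite{BSS2}, $\HM$ is the closed monoidal category of bounded $\bbZ$-graded left $H$-modules, and $I[n]$ is the trivial module $k$ placed in degree $n$. All maps below are homogeneous and $H$-equivariant. The word \emph{morphism} is reserved for maps of degree $0$. Tensor products of maps obey the Koszul rule $(f\otimes g)(v\otimes w)=(-1)^{|g||v|}f(v)\otimes g(w)$. We write $1$ for identity maps, and we suppress associators and unitors by Mac Lane's coherence theorem. The letter $U$ always denotes an $H$-module concentrated in degree $0$.
\sk

A \emph{differential calculus} is an algebra $(A,\mu)$ in $\HM$ with a map $\dd:A\to A$ of degree $1$ such that $\dd\mu=\mu(\dd\otimes1+1\otimes\dd)$ and $\dd^2=0$. We denote the left and right actions on an $A$-bimodule in $\HM$ by $l$ and $r$. A \emph{bimodule map} $f$, of any degree, satisfies $fl=l(1\otimes f)$ and $fr=r(f\otimes1)$. The shift $V[n]=I[n]\otimes V$ carries the actions for which the tautological bijection $V\to V[n]$ is a bimodule map. For $n=1$ we call this bijection $e$.
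\sk

The bimodules form a closed monoidal category~\cite[Sections 3 and 4]{BSS1}. Its internal hom-object $\hom_A(V,W)\subseteq\hom(V,W)$ represents the right $A$-linear morphisms $X\otimes V\to W$, for $X$ in $\HM$. We write $\zeta$ for currying and $\ev$ for evaluation. We abbreviate $V\otimes_AW$ to $VW$ and $f\otimes_Ag$ to $f\otimes g$.
\sk

A \emph{dg bimodule} is a bimodule with a map $\delta$ of degree $1$ such that
\begin{equation}
\delta\,l=l\,(\dd\otimes1+1\otimes\delta)~,\qquad \delta\,r=r\,(\delta\otimes1+1\otimes\dd)~,\qquad\delta^2=0~.
\end{equation}
If $V$ and $W$ are dg bimodules, then so is $VW$, with differential $\delta\otimes1+1\otimes\delta$.

\subsection{Jet bimodules and admissible categories}

Adjoin to $A$ an $H$-invariant graded central element $\varepsilon$ of degree $-1$ with $\varepsilon^2=0$. Then $a\mapsto a+\varepsilon\,\dd a$ is an algebra morphism $A\to A[\varepsilon]$. The \emph{jet bimodule} $JV$ is the restriction of the $A[\varepsilon]$-bimodule $V\oplus\varepsilon V$ along this morphism. Explicitly,
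\begin{subequations}\label{eqn:jet}
\begin{align}
a\cdot(v+\varepsilon w)&=a\,v+\varepsilon\big(\dd a\ v+(-1)^{|a|}\,a\,w\big)~,\\
(v+\varepsilon w)\cdot a&=v\,a+\varepsilon\big(w\,a+(-1)^{|v|}\,v\ \dd a\big)~.
\end{align}
\end{subequations}
The projection $\pi:JV\to V$ is a surjective bimodule morphism with kernel $\iota:V[-1]\to JV$.

\begin{lem}\label{lem:jet}
The map $\delta(v+\varepsilon w)=w$ makes $JV$ a dg bimodule, and $\pi\delta\iota$ is a bimodule map. Every bimodule morphism $f:Y\to V$ from a dg bimodule has the form $f=\pi\tilde f$, where $\tilde f:Y\to JV$ is a morphism of dg bimodules.
\end{lem}
\begin{proof}
The two Leibniz rules for $\delta$ follow from \eqref{eqn:jet} and $\dd^2=0$. The map $\pi\delta\iota$ is the tautological bijection $\varepsilon w\mapsto w$. Put $\tilde f=f+\varepsilon f\delta$. This is a bimodule morphism by \eqref{eqn:jet} and the Leibniz rules of $Y$, and $\delta\tilde f=f\delta=\tilde f\delta$.
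\end{proof}

\begin{defi}
A replete full subcategory $\DD$ of the $A$-bimodules is \emph{admissible} if:
\begin{itemize}
\item[(i)] It contains $A$ and is closed under finite direct sums, shifts, $\otimes_A$, $\hom_A$ and $J$.
\item[(ii)] For every $U$ there is a \emph{free object} $P_U$ in $\DD$, with a natural bijection $\Hom_{\DD}(P_U,V)\simeq\Hom_{\HM}(U,V)$.
\end{itemize}
For an $H$-linear map $c:U\to k$ we denote by $p_c:P_U\to A$ the morphism which extends $u\mapsto c(u)\,1$.
\end{defi}

The category of all bimodules is admissible, with $P_U=A\otimes U\otimes A$. Further examples, including the symmetric bimodules of~\cite{BSS2}, appear in Section~\ref{sec:existence}. Until then we fix an admissible category $\DD$, and all bimodules belong to it.

\subsection{Connections}

Connections which are not $H$-invariant are conveniently handled in equivariant families. Given $\omega:U\otimes V\to W$ and morphisms $f,g$, we write $g\,\omega f$ for $g\circ\omega\circ(1\otimes f)$. Given $c:U\to k$ and any map $f$, we write $cf$ for $c\otimes f$.

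\begin{defi}
A \emph{family of connections} on $V$ with parameters $(U,c)$ is a map $L:U\otimes V\to V$ of degree $1$ such that
\begin{equation}\label{eqn:rightLeibniz}
L\circ(1\otimes r)=r\circ(L\otimes1)+c\,\big(r\circ(1\otimes\dd)\big)~.
\end{equation}
\end{defi}

By currying, the pairs $(L,c)$ are the $H$-linear maps from $U$ to an $H$-submodule $\Con(V)\subseteq\mathrm{end}(V)_1\times k$. The connections in the usual sense are the elements of $\Con(V)$ which lie over $1\in k$. They need be neither invariant nor bimodule connections. In the setting of~\cite{BSS2}, $\Con(V)$ is the degree $1$ component of the object $\mathrm{con}(V)$ defined there, see Lemma~\ref{lem:DR}. The other components contain no connections, and we return to them in Remark~\ref{rem:degrees}.
\sk

Let $\Lin_U(V,W)$ be the $k$-module of right $A$-linear maps $U\otimes V\to W$ of degree $1$. The families on $V$ with $c=0$ are the elements of $\Lin_U(V,V)$. We shall identify
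\begin{equation}\label{eqn:Lin}
\Lin_U(V,W)\ \simeq\ \big\{\text{bimodule maps }P_UV\to W\text{ of degree }1\big\}~,
\end{equation}
both sides being $\Hom_{\HM}(U,\hom_A(V,W[-1]))$. If $f$ is a bimodule map of degree $1$, then $cf$ corresponds to $f\circ(p_c\otimes1)$.
\sk

Families which occur together are always assumed to have the same parameters. If $V,V'$ carry families $L,L'$ and $f:V\to V'$ is a bimodule morphism, we put
\begin{equation}
\nabla f:=L'f-fL\ \in\ \Lin_U(V,V')~.
\end{equation}
We call $f$ \emph{parallel} if $\nabla f=0$. Clearly $\nabla(gf)=(\nabla g)f+g\,\nabla f$. A dg bimodule $Y$ carries the family $c\delta$. For a morphism $f:Y\to V$ we denote the corresponding element $\nabla f$ by
\begin{equation}
L^f:=Lf-c\,f\delta~.
\end{equation}
With $\tilde f$ as in Lemma~\ref{lem:jet} we have $L^f=L^\pi\tilde f$.

\begin{lem}\label{lem:descent}
Let $q:Y\to V$ be a surjective morphism from a dg bimodule, whose kernel is the sum of the images of morphisms $\iota_i$. Then $L\mapsto L^q$ is a bijection from the families on $V$ to the elements $\omega\in\Lin_U(Y,V)$ such that $\omega\iota_i=-c\,q\delta\iota_i$ for all $i$.
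\end{lem}
\begin{proof}
The condition says that $\omega+c\,q\delta$ factors as $Lq$ for a unique map $L$. We may test \eqref{eqn:rightLeibniz} after composing with the surjection $1\otimes q\otimes1$. It then becomes the right $A$-linearity of $\omega$.
\end{proof}

\section{\label{sec:lifts}Lifting prescriptions}

In this section we state our axioms and classify their solutions. We first treat tensor products, and then determine when internal homomorphisms can be included.

\begin{defi}\label{defi:lift}
A \emph{sum} on $\DD$ is a collection of $H$-linear maps
\begin{equation}
\boxplus:\Con(V)\times_k\Con(W)\longrightarrow\Con(VW)
\end{equation}
over $k$, such that the following conditions hold for all families:
\begin{itemize}
\item[(S1)] If $f$ and $g$ are parallel, then so is $f\otimes g$.
\item[(S2)] $(L\boxplus M)\boxplus N=L\boxplus(M\boxplus N)$ and $c\dd\boxplus L=L=L\boxplus c\dd$.
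\item[(S3)] On dg bimodules, $c\delta\boxplus c\delta=c\,(\delta\otimes1+1\otimes\delta)$.
\end{itemize}
A \emph{lifting prescription} is a sum together with $H$-linear maps
\begin{equation}
\ad:\Con(W)\times_k\Con(V)\longrightarrow\Con(\hom_A(V,W))
\end{equation}
over $k$, such that for all families on $Y$, $V$ and $W$:
\begin{itemize}
\item[(S4)] A morphism $f:YV\to W$ is parallel if and only if $\zeta(f):Y\to\hom_A(V,W)$ is parallel.
\end{itemize}
\end{defi}

By (S4), $\ad(M,L)$ is the only family on $\hom_A(V,W)$ for which $\ev$ is parallel. Hence a sum extends to a lifting prescription in at most one way.

\subsection{Connections on tensor products}

The following structure is a normalized Tambara module, cf.~\cite{Tambara,PastroStreet}.

\begin{defi}
A \emph{strength} consists of additive maps
\begin{equation}
\rho_W:\Lin_U(V,V')\to\Lin_U(VW,V'W)~,\qquad\lambda_W:\Lin_U(V,V')\to\Lin_U(WV,WV')~,
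\end{equation}
which are natural in $U,V,V',W$ and satisfy:
\begin{itemize}
\item[(T1)] $\rho_A=1=\lambda_A$, \ $\rho_X\rho_W=\rho_{WX}$, \ $\lambda_W\lambda_X=\lambda_{WX}$ \ and \ $\rho_X\lambda_W=\lambda_W\rho_X$.
\item[(T2)] $\rho_W(cf)=c\,(f\otimes1)$ and $\lambda_W(cf)=c\,(1\otimes f)$, for all bimodule maps $f$ of degree $1$.
\end{itemize}
Naturality in $W$ means that $(1\otimes g)\,\rho_W(\omega)=\rho_{W'}(\omega)\,(1\otimes g)$ for all morphisms $g:W\to W'$, and similarly for $\lambda$.
\end{defi}

\begin{propo}\label{propo:strength}
Sums are in bijection with strengths. A sum and its strength are related by the Leibniz formula
\begin{equation}\label{eqn:Leibniz}
\nabla(f\otimes g)=(1\otimes g)\,\rho_W(\nabla f)+(f\otimes1)\,\lambda_V(\nabla g)~,
\end{equation}
for all morphisms $f:V\to V'$ and $g:W\to W'$ between bimodules with families.
\end{propo}
\begin{proof}
\emph{From a sum to a strength.} We construct $\rho$; the case of $\lambda$ is the mirror image. Let $\inc,\inc'$ and $\pr,\pr'$ be the inclusions and projections of $V\oplus V'$. For $\omega\in\Lin_U(V,V')$ put $\omega^\sharp:=\inc'\,\omega\,\pr$. This is a family on $V\oplus V'$ with $c=0$. If $V$, $V'$ and $W$ carry the zero family, then $\inc'$ and $\pr$ are parallel. By (S1), $\omega^\sharp\boxplus0$ therefore vanishes on $V'W$ and takes values in $V'W$. So there is a unique $\rho_W(\omega)$ with
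\begin{equation}
\omega^\sharp\boxplus0=\rho_W(\omega)^\sharp~.
\end{equation}
It is additive and natural in $U$ because $\boxplus$ is $H$-linear. If morphisms $a,a'$ satisfy $a'\omega=\omega_1a$, then $a\oplus a'$ is parallel for $\omega^\sharp$ and $\omega_1^\sharp$. Any $g:W\to W_1$ is parallel for the zero families. Hence $(a'\otimes g)\,\rho_W(\omega)=\rho_{W_1}(\omega_1)\,(a\otimes g)$, which gives naturality in $V$, $V'$ and $W$. Condition (T1) is (S2) with one entry $\omega^\sharp$ and the other entries $0$.

For (T2), let first $V$ and $W$ be dg bimodules. On $V\oplus V[1]$ both $D=\delta\oplus(-e\delta e^{-1})$ and $D+e^\sharp$ are dg structures. Subtracting the two instances of (S3) gives $\rho_W(ce)=c\,(e\otimes1)$. This extends to all $V$ and $W$ by naturality along the surjection $\pi\otimes\pi$. Every bimodule map of degree $1$ is $e$ followed by a morphism, so (T2) holds.

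We now prove \eqref{eqn:Leibniz}. Let $V,V',W$ carry families $L,L',M$. The graph $\inc+\inc'f:V\to V\oplus V'$ is parallel when its target carries the family $(L\oplus L')-(\nabla f)^\sharp$. By linearity, and by (S1) for the two inclusions,
\begin{equation}
\big((L\oplus L')-(\nabla f)^\sharp\big)\boxplus M=\big((L\boxplus M)\oplus(L'\boxplus M)\big)-\rho_W(\nabla f)^\sharp~.
\end{equation}
By (S1) the graph of $f\otimes1$ is parallel for this family. Its second component yields $\nabla(f\otimes1)=\rho_W(\nabla f)$. Similarly $\nabla(1\otimes g)=\lambda_{V'}(\nabla g)$ on $V'W$. Formula \eqref{eqn:Leibniz} follows from $f\otimes g=(1\otimes g)(f\otimes1)$ and naturality.
\sk

\emph{From a strength to a sum.} Given families $L$ on $V$ and $M$ on $W$, put
\begin{equation}
\omega:=(1\otimes\pi)\,\rho_{JW}(L^\pi)+(\pi\otimes1)\,\lambda_{JV}(M^\pi)~.
\end{equation}
The kernel of $q=\pi\otimes\pi$ is the sum of the images of $\iota\otimes1$ and $1\otimes\iota$. From $L^\pi\iota=-c\,\pi\delta\iota$, $\pi\iota=0$, naturality and (T2) we get
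\begin{equation}
\omega\,(\iota\otimes1)=-c\,(\pi\delta\iota\otimes\pi)=-c\,q\delta\,(\iota\otimes1)~,
\end{equation}
and likewise for $1\otimes\iota$. By Lemma~\ref{lem:descent} there is a unique family $L\boxplus M$ with $(L\boxplus M)^q=\omega$. It is natural in $(U,c)$, so it comes from an $H$-linear map as in Definition~\ref{defi:lift}. Let $f:Y\to V$ and $g:Z\to W$ be any morphisms from dg bimodules. Precomposing with $\tilde f\otimes\tilde g$ gives
\begin{equation}\label{eqn:star}
(L\boxplus M)^{f\otimes g}=(1\otimes g)\,\rho_Z(L^f)+(f\otimes1)\,\lambda_Y(M^g)~.
\end{equation}

Taking $f=g=1$ proves (S3). Taking $(f,g)=(1_A,\pi)$ and $(\pi,1_A)$ proves the unit laws. If $f:V\to V'$ and $g:W\to W'$ are parallel, then $L'^{f\pi}=fL^\pi$ and $M'^{g\pi}=gM^\pi$. So \eqref{eqn:star} gives $(L'\boxplus M')^{(f\otimes g)q}=(f\otimes g)(L\boxplus M)^q$, and (S1) follows because $q$ is surjective. Finally, let $N$ be a family on $X$. By \eqref{eqn:star} and (T1), both bracketings of $(L\boxplus M\boxplus N)^{\pi\otimes\pi\otimes\pi}$ equal
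\begin{equation}
(1\otimes\pi\otimes\pi)\,\rho_{JW\,JX}(L^\pi)+(\pi\otimes1\otimes\pi)\,\lambda_{JV}\rho_{JX}(M^\pi)+(\pi\otimes\pi\otimes1)\,\lambda_{JV\,JW}(N^\pi)~,
\end{equation}
which proves associativity.
\sk

The two constructions are mutually inverse. Indeed, every sum satisfies \eqref{eqn:star}, which is a special case of \eqref{eqn:Leibniz}. Conversely, for $c=0$ formula \eqref{eqn:star} gives $\omega^\sharp\boxplus0=\rho_W(\omega)^\sharp$ and $0\boxplus\omega^\sharp=\lambda_W(\omega)^\sharp$.
\end{proof}

\subsection{Central structures and reparametrizations}

We now introduce the classifying data. Their dependence on $U$ is left out of the notation.

\begin{defi}
A \emph{central structure} is a collection of morphisms $\sigma_V:P_UV\to VP_U$ in $\DD$, natural in $U$ and $V$, such that
\begin{equation}\label{eqn:central}
\sigma_A=1~,\qquad\sigma_{VW}=(1\otimes\sigma_W)\circ(\sigma_V\otimes1)~,\qquad(1\otimes p_c)\circ\sigma_V=p_c\otimes1~.
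\end{equation}
A \emph{reparametrization} is a collection of automorphisms $\theta_V$ of $P_UV$ in $\DD$, natural in $U$ and $V$, such that $\theta_A=1$ and $(p_c\otimes1)\circ\theta_V=p_c\otimes1$.
\end{defi}

By naturality it is enough to impose the conditions involving $c$ for $U=k$ and $c=1$. Thus a central structure is a lift of the functor $U\mapsto P_U$ to the lax Drinfeld centre of $\DD$ for which $P_k\to A$ is a central morphism. Using \eqref{eqn:Lin} it defines a strength
\begin{equation}\label{eqn:standard}
\rho_W(\omega)=\omega\otimes1~,\qquad\lambda_V(\omega)=(1\otimes\omega)\circ(\sigma_V\otimes1)~,
\end{equation}
for which (T1) and (T2) are immediate from \eqref{eqn:central}. We denote the corresponding sum by $\boxplus_\sigma$.

\begin{lem}\label{lem:reparam}
A reparametrization $\theta$ defines $H$-linear automorphisms $t$ of all $\Con(V)$ over $k$ by $(tL)^\pi=L^\pi\circ\theta_{JV}$. They fix the families $c\delta$. A morphism is parallel for $L,L'$ if and only if it is parallel for $tL,tL'$. For $c=0$ one has $t\omega=\omega\circ\theta_V$.
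\end{lem}
\begin{proof}
Naturality and normalization of $\theta$ give $(L^\pi\circ\theta_{JV})\,\iota=(-c\,\pi\delta\iota)\circ\theta_{V[-1]}=-c\,\pi\delta\iota$. So $tL$ exists by Lemma~\ref{lem:descent}, and $\theta^{-1}$ defines the inverse of $t$. By Lemma~\ref{lem:jet}, $(tL)^f=L^f\circ\theta_Y$ for every morphism $f$ from a dg bimodule $Y$. The case $f=1$ shows that $t(c\delta)=c\delta$. For any $f:V\to V'$ we have $(\nabla f)\,\pi=L'^{f\pi}-fL^\pi$, so $t$ replaces $\nabla f$ by $(\nabla f)\circ\theta_V$. The last assertion follows from naturality of $\theta$ along $\pi$.
\end{proof}

Consequently
\begin{equation}\label{eqn:transport}
L\boxplus_{\sigma,\theta}M:=t\big(t^{-1}L\,\boxplus_\sigma\,t^{-1}M\big)
\end{equation}
is a sum, for every central structure $\sigma$ and every reparametrization $\theta$.
\sk

To compare these with an arbitrary sum, note that the functor $\Lin_U(V,\text{--})$ is represented by $e:P_UV\to(P_UV)[1]$. By the Yoneda lemma every strength has the form
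\begin{equation}\label{eqn:xy}
\rho_W(\omega)=(\omega\otimes1)\circ x_{V,W}~,\qquad\lambda_V(\omega')=(1\otimes\omega')\circ y_{V,W}~,
\end{equation}
for $\omega\in\Lin_U(V,V')$ and $\omega'\in\Lin_U(W,W')$. Here $x_{V,W}:P_UVW\to P_UVW$ and $y_{V,W}:P_UVW\to VP_UW$ are unique morphisms, natural in $U,V,W$. For the sum \eqref{eqn:transport} they are
\begin{equation}\label{eqn:xyform}
x_{V,W}=(\theta_V^{-1}\otimes1)\circ\theta_{VW}~,\qquad y_{V,W}=(1\otimes\theta_W^{-1})\circ(\sigma_V\otimes1)\circ\theta_{VW}~.
\end{equation}

\begin{propo}\label{propo:normalform}
If all $x_{A,V}$ are invertible, then the sum equals $\boxplus_{\sigma,\theta}$ for a unique pair $(\sigma,\theta)$.
\end{propo}
\begin{proof}
Formula \eqref{eqn:xyform} forces $\theta_V=x_{A,V}$ and $\sigma_V=y_{V,A}\circ\theta_V^{-1}$, so we take these as definitions. Condition (T1) says that $x_{V,A}=1=y_{A,V}$ and
\begin{subequations}
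\begin{align}
x_{V,WX}&=(x_{V,W}\otimes1)\circ x_{VW,X}~,\label{eqn:xx}\\
(1\otimes x_{W,X})\circ y_{V,WX}&=(y_{V,W}\otimes1)\circ x_{VW,X}~,\label{eqn:mixed}\\
y_{VW,X}&=(1\otimes y_{W,X})\circ y_{V,WX}~.\label{eqn:yy}
\end{align}
\end{subequations}
In particular $\theta_A=1=\sigma_A$. Putting $V=A$ in \eqref{eqn:xx} and $W=A$ in \eqref{eqn:mixed} gives \eqref{eqn:xyform}. Putting $X=A$ in \eqref{eqn:yy} then gives $\sigma_{VW}=(1\otimes\sigma_W)\circ(\sigma_V\otimes1)$. Condition (T2) for $e:A\to A[1]$ reads $(p_c\otimes1)\circ x_{A,V}=p_c\otimes1=(1\otimes p_c)\circ y_{V,A}$, which gives the normalizations of $\theta$ and $\sigma$. The sums $\boxplus$ and $\boxplus_{\sigma,\theta}$ now have the same strength, so they agree by Proposition~\ref{propo:strength}.
\end{proof}

\subsection{Connections on internal homomorphisms}

We shall show that the hypothesis of Proposition~\ref{propo:normalform} holds exactly when connections also lift to internal homomorphisms.

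\begin{propo}\label{propo:hom}
Every sum $\boxplus_{\sigma,\theta}$ extends to a lifting prescription.
\end{propo}
\begin{proof}
By Lemma~\ref{lem:reparam} we can transport $\ad$ along $t$, so we may assume that $\theta=1$. Let $L$ and $M$ be families on $V$ and $W$, and put $X=\hom_A(V,W)$. Equip $(JX)V$ with the family $c\delta\boxplus L$ and consider $h=\ev\,(\pi\otimes1):(JX)V\to W$. By currying, $\nabla h=\ev\,(\omega\otimes1)$ for a unique $\omega\in\Lin_U(JX,X)$. Formula \eqref{eqn:star} gives
\begin{equation}
(c\delta\boxplus L)\,(1\otimes\pi)=\lambda_{JX}(L^\pi)+c\,(\delta\otimes\pi+1\otimes\pi\delta)~.
\end{equation}
Since $\pi\iota=0$ and $\lambda$ is natural, it follows that $(\nabla h)(\iota\otimes\pi)=-c\ \ev\,(\pi\delta\iota\otimes\pi)$. Hence $\omega\iota=-c\,\pi\delta\iota$. By Lemma~\ref{lem:descent} we can define a family $\ad(M,L)$ on $X$ by $\ad(M,L)^\pi=\omega$, and it is natural in $(U,c)$.

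By \eqref{eqn:Leibniz} and \eqref{eqn:standard}, for any morphism $g:Y\to X$ and any family on $Y$ we have
\begin{equation}
\nabla\big(\ev\,(g\otimes1)\big)=(\nabla\ev)\,(g\otimes1)+\ev\,(\nabla g\otimes1)~.
\end{equation}
The case $g=\pi$ shows that $\nabla\ev=0$. For general $g$ the left-hand side therefore vanishes if and only if $\nabla g=0$, which is (S4).
\end{proof}

\begin{lem}\label{lem:invertible}
If a sum extends to a lifting prescription, then all $x_{A,V}$ are invertible.
\end{lem}
\begin{proof}
Put $X=\hom_A(V,V')$ and consider
\begin{equation}
\Theta:\Lin_U(A,X)\longrightarrow\Lin_U(V,V')~,\qquad\xi\longmapsto\ev\,\rho_V(\xi)~.
\end{equation}
By \eqref{eqn:xy} this is the currying bijection followed by precomposition with $x_{A,V}$. By the Yoneda lemma it suffices to show that $\Theta$ is bijective for every $V'$. We use families with $c=0$, and we give $V$ the zero family.

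Suppose that $\Theta(\xi)=0$. Give $A\oplus X$ the family $\xi^\sharp$ and $V'$ the zero family. Then $\ev\,(\pr'\otimes1):(A\oplus X)V\to V'$ is parallel. By (S4), $\pr':A\oplus X\to X$ is parallel, where $X$ carries $\ad(0,0)=0$. Thus $\xi=0$.

Now let $\omega\in\Lin_U(V,V')$. Consider the family $K=\ad(\omega^\sharp,0)$ on $\hom_A(V,V\oplus V')$. By \eqref{eqn:Leibniz} we have $K\boxplus0=\rho_V(K)$. As $\ev$ is parallel, $\ev\,\rho_V(K)=\omega^\sharp\,\ev$. Put $\xi=\hom_A(1,\pr')\,K\,\zeta(\inc)$. Naturality of $\rho$ gives $\Theta(\xi)=\pr'\,\omega^\sharp\,\inc=\omega$.
\end{proof}

We have now assembled the proof of our main result.

\begin{theo}\label{theo:main}
Let $H$ be any quasi-Hopf algebra, $(A,\dd)$ any differential calculus in $\HM$ and $\DD$ any admissible category of $A$-bimodules. Then $(\sigma,\theta)\mapsto\boxplus_{\sigma,\theta}$ defines a bijection
\begin{equation}
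\{\text{central structures}\}\times\{\text{reparametrizations}\}\ \longrightarrow\ \{\text{lifting prescriptions on }\DD\}~.
\end{equation}
In particular, $\DD$ admits a lifting prescription if and only if it admits a central structure.
\end{theo}
\begin{proof}
The map is defined by Proposition~\ref{propo:hom} and the uniqueness of $\ad$. It is bijective by Lemma~\ref{lem:invertible} and Proposition~\ref{propo:normalform}.
\end{proof}

\begin{rem}\label{rem:degrees}
The morphisms of~\cite{BSS2} are also defined on the components $\mathrm{end}_A(V)_n$ of $\mathrm{con}(V)$ with $n\neq1$. The formulas \eqref{eqn:standard} make sense for maps of any degree. Hence each central structure extends to these components, by $\omega\boxplus\omega'=\rho(\omega)+\lambda(\omega')$ and $\ev\,(\ad(\omega',\omega)\otimes1)=\omega'\,\ev-\ev\,\lambda(\omega)$.
\end{rem}

\section{\label{sec:existence}Existence}

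We now examine how much of a quasitriangular structure is needed for lifting connections.

\subsection{Half $R$-matrices}

\begin{defi}
An element $R\in H\otimes H$ is a \emph{half $R$-matrix} if the maps
\begin{equation}
\tau_{V,W}(v\otimes w)=(-1)^{|v||w|}\,(R^{(2)}\triangleright w)\otimes(R^{(1)}\triangleright v)
\end{equation}
are $H$-equivariant and satisfy
\begin{equation}\label{eqn:hex1}
\tau_{k,V}=1=\tau_{V,k}~,\qquad\tau_{V,W\otimes X}=(1\otimes\tau_{V,X})\circ(\tau_{V,W}\otimes1)~,
\end{equation}
for all $V,W,X$ in $\HM$. An algebra $A$ is \emph{$R$-commutative} if all $\tau_{V,A}$ are invertible and
\begin{equation}\label{eqn:hex2}
\mu\circ\tau_{A,A}=\mu~,\qquad\tau_{V\otimes W,A}=(\tau_{V,A}\otimes1)\circ(1\otimes\tau_{W,A})~.
\end{equation}
We then denote by $\DD^R$ the category of bimodules with $r=l\circ\tau_{V,A}$.
\end{defi}

Of the two hexagon identities for $R$ we thus keep only the one for $(1\otimes\Delta)(R)$. Related structures with one hexagon identity appear as semibraidings in~\cite{BazlovBerenstein}. If $R$ is an $R$-matrix, then $R$-commutative means braided commutative, and the symmetric bimodules of~\cite{BSS2} form the category $\DD^{\mathrm{sym}}=\DD^R\cap\DD^{R_{21}^{-1}}$.

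\begin{lem}\label{lem:DR}
Let $(A,\dd)$ be an $R$-commutative differential calculus.
\begin{itemize}
\item[(i)] For $V$ in $\DD^R$, the rule \eqref{eqn:rightLeibniz} is equivalent to
\begin{equation}\label{eqn:leftLeibniz}
L\circ(1\otimes l)=l\circ(1\otimes L)\circ(\tau_{U,A}\otimes1)+c\,\big(l\circ(\dd\otimes1)\big)~.
\end{equation}
This is the condition which defines connections in~\cite[Lemma 4.2]{BSS2}.
\item[(ii)] The category $\DD^R$ is isomorphic to that of all left $A$-modules. It is admissible, and $U\mapsto P_U=A\otimes U$ is a monoidal functor.
\item[(iii)] If $R$ is an $R$-matrix, then $\DD^{\mathrm{sym}}$ is admissible.
\end{itemize}
\end{lem}
\begin{proof}
For (i), precompose \eqref{eqn:leftLeibniz} with the isomorphism $1\otimes\tau_{V,A}$. By \eqref{eqn:hex2} and naturality of $\tau$ the result is \eqref{eqn:rightLeibniz}.

For (ii), let $V$ be a left module and put $r=l\tau_{V,A}$. Naturality, \eqref{eqn:hex1} and \eqref{eqn:hex2} give
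\begin{align*}
r(r\otimes1)&=l(\mu\otimes1)\,\tau_{V,A\otimes A}\,(1\otimes\tau_{A,A})=r(1\otimes\mu)~,\\
r(l\otimes1)&=l(\mu\tau_{A,A}\otimes1)(1\otimes\tau_{V,A})=l(1\otimes r)~.
\end{align*}
So $V$ lies in $\DD^R$, and left linear morphisms are bimodule morphisms. The assertions about $P_U$ follow. Closure under direct sums and shifts is clear. Closure under $\otimes_A$ follows from \eqref{eqn:hex2}, and closure under $J$ from naturality of $\tau$ along $A\to A[\varepsilon]$. For $X=\hom_A(V,W)$, the computation in (i) applied to the right linear map $\ev$ gives
\begin{equation}
\ev\,(r\otimes1)=\ev\,(1\otimes l)=l\,(1\otimes\ev)(\tau_{X,A}\otimes1)=\ev\,(l\tau_{X,A}\otimes1)~.
\end{equation}
Hence $X$ lies in $\DD^R$.

For (iii), the closure properties pass to the intersection. The free object is the quotient of $A\otimes U$ by the sub-bimodule generated by the image of $l-r\tau$.
\end{proof}

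\begin{theo}\label{theo:half}
Let $R$ be a half $R$-matrix and $(A,\dd)$ an $R$-commutative differential calculus. Then $\DD^R$ has a lifting prescription, which is given by
\begin{subequations}\label{eqn:BSS}
\begin{align}
L\boxplus M&=L\otimes1+(1\otimes M)\circ(\tau_{U,V}\otimes1)~,\label{eqn:BSSsum}\\
\ev\circ\big(\ad(M,L)\otimes1\big)&=M\circ(1\otimes\ev)-\ev\circ(1\otimes L)\circ(\tau_{U,\hom_A(V,W)}\otimes1)~.\label{eqn:BSSad}
\end{align}
\end{subequations}
If $R$ is an $R$-matrix, then its restriction to $\DD^{\mathrm{sym}}$ is the prescription of~\cite{BSS2}.
\end{theo}
\begin{proof}
Let $N:U\otimes V\otimes W\to V\otimes W$ be the right-hand side of \eqref{eqn:BSSsum}. On $U\otimes V\otimes A\otimes W$ put
\begin{equation}
N'=L\otimes1\otimes1+c\,(1\otimes\dd\otimes1)+(1\otimes1\otimes M)\circ(\tau_{U,V\otimes A}\otimes1)~.
\end{equation}
By \eqref{eqn:rightLeibniz} for $L$ we have $N\,(r\otimes1)=(r\otimes1)\,N'$. By \eqref{eqn:leftLeibniz} for $M$ and \eqref{eqn:hex1} we have $N\,(1\otimes l)=(1\otimes l)\,N'$. Hence $N$ descends to $VW$. It inherits \eqref{eqn:rightLeibniz} from $M$, because $(1\otimes c)\circ\tau_{U,V}=c\otimes1$. The same identity gives (S3), and naturality of $\tau$ gives (S1). Associativity is \eqref{eqn:hex1}, and the unit laws are \eqref{eqn:rightLeibniz} and \eqref{eqn:leftLeibniz}.

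Since $\rho_W(\omega)=\omega\otimes1$, this sum extends to a lifting prescription with $\theta=1$ by Propositions~\ref{propo:normalform} and~\ref{propo:hom}. Formula \eqref{eqn:BSSad} states that $\ev$ is parallel. For an $R$-matrix, \eqref{eqn:BSS} is the uncurried form of~\cite[Definitions 4.5 and 4.10]{BSS2}.
\end{proof}

The hypothesis on $H$ cannot be weakened further. Let $\Omega$ be a graded commutative differential calculus with trivial $H$-action. Let $\DD_\Omega$ be the category of bimodules with $v\,a=(-1)^{|a||v|}\,a\,v$, i.e.\ of bounded graded $H\otimes\Omega$-modules. It is admissible for every $H$, with $P_U=\Omega\otimes U$.

\begin{theo}\label{theo:necessary}
Suppose that there is a homomorphism of graded algebras $\Omega\to k$, as there is for the differential forms on a nonempty manifold. Then $\DD_\Omega$ admits a lifting prescription if and only if $H$ has a half $R$-matrix.
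\end{theo}
\begin{proof}
If $R$ exists, then $\Omega$ is $R$-commutative and $\DD_\Omega=\DD^R$, so Theorem~\ref{theo:half} applies.

Conversely, Theorem~\ref{theo:main} provides a central structure $\sigma_V:U\otimes V\to V\otimes U$. Restrict it to the $H$-modules $V$ of degree $0$ on which $\Omega$ acts through $k$. For these, $\otimes_\Omega$ is the tensor product over $k$. Define $R$ by $R^{(2)}\otimes R^{(1)}=\sigma_H(1\otimes1)$ for $U=H$. Naturality gives $\sigma_V=\tau_{U,V}$. The conditions \eqref{eqn:central}, together with naturality along $\Omega\to k$, give \eqref{eqn:hex1} in degree $0$. These are identities for the element $R$, so they hold in all degrees.
\end{proof}

\begin{ex}\label{ex:groups}
Let $k=\bbC$ and let $H$ be the algebra of functions on a finite abelian group $G$, with a normalized $3$-cocycle $\phi$ as associator. A half $R$-matrix is a normalized function $R:G\times G\to\bbC^\times$ such that
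\begin{equation}
\frac{R(g,x)\,R(g,y)}{R(g,x+y)}=\phi_g(x,y):=\frac{\phi(g,x,y)\,\phi(x,y,g)}{\phi(x,g,y)}~.
\end{equation}
It exists if and only if all the $2$-cocycles $\phi_g$ are coboundaries.

For $G=\bbZ/n$ this always holds, because $H^2(G,\bbC^\times)=0$. If $n$ is odd and $\phi$ is not a coboundary, then $H$ has no $R$-matrix. Indeed, braided structures are classified by quadratic forms on $G$~\cite{JoyalStreet}, and in odd order each of these comes from a bicharacter and hence from a trivial associator. So lifting prescriptions exist beyond the quasitriangular case.

For $G=(\bbZ/n)^3$ with $n\geq2$, take $\phi(x,y,z)=q^{x_1y_2z_3}$ with $q$ a primitive $n$-th root of unity. Then $\phi_g(x,y)/\phi_g(y,x)=q^{\det(g,x,y)}$, whereas coboundaries are symmetric. So $\DD_\Omega$ has no lifting prescription, for any $\Omega$ as in Theorem~\ref{theo:necessary}. This obstruction is due to the associator alone.
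\end{ex}

\subsection{Nonassociative matrix algebras}

Over a noncommutative algebra, central structures can exist even if $H$ has no half $R$-matrix. We use the following property of the quantum double~\cite{Majid,HausserNill}. If $k$ is a field and $\dim H=n$ is finite, then the Drinfeld centre of the category of $H$-modules is the category of modules over an algebra $D(H)\supseteq H$, the forgetful functor is restriction, and $D(H)$ is free of rank $n$ over $H$.

\begin{theo}\label{theo:matrix}
Let $H$ be any finite-dimensional quasi-Hopf algebra over a field, and let $\Omega$ be any graded commutative differential calculus with trivial $H$-action. Let $A=\Omega\otimes\mathrm{end}(H)$, where $\mathrm{end}(H)$ is the algebra of internal endomorphisms of the regular module. Then the category $\DD$ of all $A$-bimodules on which $\Omega$ acts graded centrally admits a lifting prescription.
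\end{theo}
\begin{proof}
The category $\DD$ has the required closure properties, because $\Omega$ is graded central in $A$ and preserved by $\dd$. Write $X$ for the regular module, so that $\mathrm{end}(H)=X\otimes X^*$, and put $Y=X^*\otimes X$. As $\ev:Y\to k$ is surjective, it is the coequalizer of $\ev\otimes1$ and $1\otimes\ev$. This says that $X^*\otimes_{\mathrm{end}(H)}X\simeq k$. Hence $V\mapsto X\otimes V\otimes X^*$ is a monoidal equivalence $\DD_\Omega\to\DD$. By duality,
\begin{equation}
\Hom_{\HM}(U,X\otimes V\otimes X^*)\simeq\Hom_{\HM}(X^*\otimes U\otimes X,V)~.
\end{equation}
So $P_U$ exists and corresponds to $\Omega\otimes X^*\otimes U\otimes X$, and $P_k\to A$ corresponds to $1\otimes\ev$.

Let $\underline U$ be the vector space $U$ with trivial action. Currying for the co-opposite of $H$ gives $\Hom_H(U\otimes X,Z)\simeq\Hom_k(U,Z)$ for all $H$-modules $Z$. Thus $U\otimes X\simeq\underline U\otimes X$, naturally in $U$. It follows that $Y\simeq H^n$, and that $P_U$ corresponds naturally to $\Omega\otimes\underline U\otimes Y$. The morphism $P_k\to A$ is then induced by a surjection $Y\to k$.

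Every surjection $H^n\to k$ has the form $(h_i)\mapsto\sum_ic_i\,\epsilon(h_i)$, so any two of them differ by an element of $GL_n(k)$. Our surjection is therefore isomorphic, over $H$, to the counit $D(H)\to k$, which is a morphism in the centre. This equips $Y$ with a half-braiding for which $Y\to k$ is central. Apply it degreewise to the objects of $\DD_\Omega$. By naturality it is $\Omega$-linear and multiplicative for $\otimes_\Omega$. Together with the flip on $\underline U$ it gives a central structure, and Theorem~\ref{theo:main} applies.
\end{proof}

\subsection{Automatic lifts to internal homomorphisms}

On $\DD^R$ the existence of $\ad$ need not be assumed. Over a rigid category, oplax module functors are strong. We adapt the usual proof of this fact to modules without duals, by replacing $X\otimes X^*$ with $H$. Such statements are known to be closely related to the structure theorem for Hopf modules, see~\cite{LopezFranco,StroinskiZorman,ShibataShimizu}.

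\begin{theo}\label{theo:auto}
Every sum on $\DD^R$ extends uniquely to a lifting prescription. In particular, this holds for $\DD^{\mathrm{sym}}$ when $H$ is triangular.
\end{theo}
\begin{proof}
Fix $U$. We have to show that all $x_{A,V}$ are invertible.

Let $X,Y,Z$ denote $H$-modules of degree $0$ and put $E(X)=P_UP_X$. This functor is right exact and preserves direct sums. Since $P_XP_Y\simeq P_{X\otimes Y}$, we have natural endomorphisms
\begin{equation}
a_{X,Y}=x_{P_X,P_Y}~,\qquad b_{X,Y}=x_{A,P_X}\otimes1
\end{equation}
of $E(X\otimes Y)$. They satisfy $a_{X,k}=1=b_{k,X}$ and $a_{k,X}=x_{A,P_X}=b_{X,k}$. We now display the associator $\Phi$ of $H$-modules, and put
\begin{equation}
u_{X,Y,Z}=E(\Phi)\circ(x_{P_X,P_Y}\otimes1)\,:\,E\big((X\otimes Y)\otimes Z\big)\longrightarrow E\big(X\otimes(Y\otimes Z)\big)~.
\end{equation}
Two instances of \eqref{eqn:xx} give
\begin{equation}\label{eqn:ab}
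u_{X,Y,Z}\circ a_{X\otimes Y,Z}=a_{X,Y\otimes Z}\circ E(\Phi)~,\qquad b_{X,Y\otimes Z}\circ u_{X,Y,Z}=E(\Phi)\circ b_{X\otimes Y,Z}~.
\end{equation}
On regular modules, $a$, $b$ and $u$ commute with the right actions of $H^{\otimes2}$ and $H^{\otimes3}$. Using free presentations they therefore extend uniquely to natural transformations on all $H^{\otimes2}$-modules and $H^{\otimes3}$-modules, respectively. The identities \eqref{eqn:ab} persist.

Let $N=H\otimes X$ with the $H^{\otimes3}$-action $(h_1\otimes h_2\otimes h_3)\triangleright(h\otimes v)=h_1\,h\,S(h_2)\otimes(h_3\triangleright v)$. Let $N'$ and $N''$ be its restrictions along $\Delta\otimes1$ and $1\otimes\Delta$. By \eqref{eqn:antipode} the maps
\begin{equation}
i:k\otimes X\to N'~,~~v\mapsto\beta\otimes v~,\qquad j:N''\to X\otimes k~,~~h\otimes v\mapsto h\alpha\triangleright v
\end{equation}
are $H^{\otimes2}$-linear, and $j\,\Phi\,i=1$. Put $s=E(j)\,u_N\,E(i)$. Naturality and \eqref{eqn:ab} give
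\begin{align*}
s\circ x_{A,P_X}&=E(j)\,u_N\,a_{N'}\,E(i)=E(j)\,a_{N''}\,E(\Phi\,i)=a_{X,k}\,E(j\,\Phi\,i)=1~,\\
x_{A,P_X}\circ s&=E(j)\,b_{N''}\,u_N\,E(i)=E(j\,\Phi)\,b_{N'}\,E(i)=E(j\,\Phi\,i)\,b_{k,X}=1~.
\end{align*}
So $x_{A,P_X}$ is invertible.

Next, \eqref{eqn:xx} gives $(x_{V,A[n]}\otimes1)\circ x_{VA[n],A[-n]}=1$ for all $V$ and $n$. Since tensoring with $A[n]$ is an equivalence, every $x_{V,A[n]}$ has both a left and a right inverse. By \eqref{eqn:xx} again, $x_{A,P_X[n]}$ is invertible. Every object of $\DD^R$ is the cokernel of a morphism between finite direct sums of objects $P_X[n]$. As $x_{A,V}$ is a natural endomorphism of a right exact functor of $V$, it is invertible for all $V$.
\end{proof}

\begin{rem}
We do not know whether every sum on every admissible category extends to a lifting prescription. This is open to us for $\DD^{\mathrm{sym}}$ when $H$ is not triangular. Theorem~\ref{theo:main} does not depend on the answer.
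\end{rem}

\section{\label{sec:uniqueness}Uniqueness}

In this section $H$ is quasitriangular, $A$ is braided commutative and $\DD=\DD^{\mathrm{sym}}$. This category has a braiding $\tau^A$ induced by $\tau$~\cite{BSS1,BSS2}. We call \eqref{eqn:BSS} the \emph{standard prescription}. By naturality of $\tau$ along $U\to P_U$, it corresponds in Theorem~\ref{theo:main} to $\sigma_V=\tau^A_{P_U,V}$ and $\theta=1$.

\subsection{Compatibility with the braiding}

A lifting prescription is \emph{commutative} if $\tau^A:VW\to WV$ is always parallel for $L\boxplus M$ and $M\boxplus L$. Such a prescription induces connections on braided symmetric and exterior powers.

\begin{theo}\label{theo:comm}
A commutative lifting prescription exists if and only if $\tau^A$ is a symmetry. In this case the commutative prescriptions are exactly the reparametrizations of the standard one.
\end{theo}
\begin{proof}
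Reparametrizations preserve commutativity by Lemma~\ref{lem:reparam}. By Theorem~\ref{theo:main} it is thus enough to consider $\boxplus_\sigma$. This sum is commutative if and only if
\begin{equation}\label{eqn:comm}
\tau^A\,\rho_W(\omega)=\lambda_W(\omega)\,\tau^A\qquad\text{and}\qquad\tau^A\,\lambda_W(\omega)=\rho_W(\omega)\,\tau^A~,
\end{equation}
for all $\omega$ and $W$. Necessity follows by taking the families $\omega^\sharp$ and $0$. Sufficiency follows from \eqref{eqn:star}, since $\tau^A$ commutes with the differentials of dg bimodules.

For $\omega=e:P_UA\to P_U[1]$ the conditions \eqref{eqn:comm} read
\begin{equation}\label{eqn:comm2}
\sigma_W=\tau^A_{P_U,W}\qquad\text{and}\qquad\tau^A_{W,P_U}\circ\sigma_W=1~.
\end{equation}
So $\sigma$ is the standard central structure, and the double braiding is trivial on $P_UW$. Every object is a quotient of a finite direct sum of shifts of objects $P_U$. Hence $\tau^A$ is a symmetry.

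Conversely, for the standard central structure the first identity in \eqref{eqn:comm} is the hexagon identity for $\tau^A_{P_UV,W}$. If $\tau^A$ is a symmetry, then the second identity is equivalent to the first.
\end{proof}

\subsection{Cochain twist quantization of manifolds}

Let $\g$ be a complex Lie algebra which acts by complex vector fields on a manifold $M$ of positive dimension. We work to an arbitrary finite order in $\hbar$, over $k=\bbC[\hbar]/(\hbar^N)$. Put $H=U\g\otimes_\bbC k$ and $A=\Omega(M)\otimes_\bbC k$, where $\g$ acts on complex-valued forms by Lie derivatives $\mathcal L$. A cochain twist $F\in H\otimes H$ yields a triangular quasi-Hopf algebra $H_F$ and a braided commutative differential calculus $A_F$~\cite{BSS1,BSS2}.
\sk

Let $\n\subseteq(C^\infty(M)\otimes\g)\oplus C^\infty(M)$ be the $\g$-module of pairs $(\xi,f)$, with $\xi=\sum_if_i\otimes X_i$, such that
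\begin{equation}\label{eqn:n}
\sum_if_i\,\mathcal L_{X_i}a+|a|\,f\,a=0~,
\end{equation}
for all homogeneous forms $a$. The left-hand side is a derivation, so it suffices to take $|a|\leq1$. Geometrically, \eqref{eqn:n} says that for every $x\in M$ the vector field of $\xi(x)\in\g$ vanishes at $x$ and acts on the cotangent space there by the scalar $-f(x)$. We write $U\g^+$ for the augmentation ideal with the adjoint action.

\begin{theo}\label{theo:manifold}
Let $F$ be any cochain twist, and consider the symmetric $A_F$-bimodules.
\begin{itemize}
\item[(i)] Every lifting prescription is a reparametrization of the standard one if and only if $N=1$ or $(U\g^+\otimes\n)^{\g}=0$.
\item[(ii)] If $\n=0$, or if $\g$ has no nonzero finite-dimensional ideal, then the standard prescription is the only lifting prescription, and its sum is the only sum.
\end{itemize}
\end{theo}
\begin{proof}
Twisting is a braided monoidal equivalence of the categories of symmetric bimodules, and it does not change the underlying $H$-modules~\cite{BSS1}. It therefore preserves free objects, central structures and reparametrizations, and it preserves the standard central structure. By Theorem~\ref{theo:main} we may assume that $F=1\otimes1$.

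Then $\DD$ is the category of bounded graded modules over the smash product $B=A\#H$, and $P_UV=U\otimes V$. The functor $V\mapsto V_n$ is represented by $B[n]$. Hence a natural endomorphism of $U\otimes V$ acts on $U\otimes V_n$ by an element $T_n\in H\otimes B_0$. Such a sequence defines a morphism in $\DD$ if and only if each $T_n$ is $\g$-invariant and
\begin{equation}\label{eqn:Tlinear}
T_{n+|a|}\,(1\otimes a)=(1\otimes a)\,T_n
\end{equation}
for all homogeneous forms $a$. Writing functions on the left in $B_0$, we regard $T_n$ as a function $M\to H\otimes H$. The composite of $T$ with the flip is a central structure if and only if, in addition, $(\epsilon\otimes1)(T_n)=1$, $T$ is the identity on $U\otimes A$, and pointwise on $M$
\begin{equation}\label{eqn:Thex}
(1\otimes\Delta)(T_{m+n})=(T_n)_{13}\,(T_m)_{12}~.
\end{equation}
The standard central structure is $T=1$.
\sk

(i) We first work modulo $\hbar$. Suppose that at some point $T_0$ has order $j>0$ in its second leg, for the usual filtration of $U\g$. As $U\g\otimes S\g\otimes S\g$ is a domain, $(T_0)_{13}(T_0)_{12}$ has total order $2j$ in its last two legs. This contradicts \eqref{eqn:Thex}. So $T_0$ has order $0$, and acting on $1\in A$ shows that $T_0=1$. Now \eqref{eqn:Thex} gives $T_n=z_n\otimes1$ with $z_nz_{-n}=1$. The units of $U\g$ are scalars and $\epsilon(z_n)=1$, so $T_n=1$. This settles the case $N=1$.

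Let $N\geq2$ and $T\neq1$. Then $T_n=1+\hbar^j\,t_n$ modulo $\hbar^{j+1}$, for some $1\leq j<N$ and invariant elements $t_n\in U\g^+\otimes C^\infty(M)\otimes U\g$ which are not all zero. Equation \eqref{eqn:Thex} becomes
\begin{equation}
(1\otimes\Delta)(t_{m+n})=(t_n)_{13}+(t_m)_{12}~.
\end{equation}
For $m=n=0$ this says that the last leg of $t_0$ is primitive, so it lies in $\g$. Applying counits gives $t_n=t_0+nf$ with $f\in U\g^+\otimes C^\infty(M)$. Condition \eqref{eqn:Tlinear} now says that $(t_0,f)$ lies in $U\g^+\otimes\n$. Hence $(U\g^+\otimes\n)^\g\neq0$. Conversely, for any invariant $(t_0,f)\in U\g^+\otimes\n$ the elements $T_n=1+\hbar^{N-1}(t_0+nf)$ satisfy all of the conditions above.
\sk

(ii) By Theorems~\ref{theo:main} and~\ref{theo:auto} we have to show that $(U\g^+\otimes\n)^\g=0$ and that every reparametrization $T$ equals $1$.

Suppose that $\n=0$. Expand $T_n$ in a $\bbC$-basis of its first leg $H$. Each coefficient is a sequence $b_n\in C^\infty(M)\otimes U\g$ with $b_{n+|a|}\,a=a\,b_n$. Since $\Omega^1(M)$ is a faithful $C^\infty(M)$-module, all $b_n$ have the same order $j$ and the same symbol $s\in C^\infty(M)\otimes S^j\g$. Assume that $j>0$, and let $s'$ be the symbol of order $j-1$ of $b_1-b_0$. Choose a basis $X_i$ of $\g$, with partial derivatives $\partial_i$ on $S\g$. For $|a|\leq1$, the terms of order $j-1$ in $b_{|a|}\,a-a\,b_0=0$ are
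\begin{equation}
\sum_i(\mathcal L_{X_i}a)\,\partial_is+|a|\,a\,s'=0~.
\end{equation}
The coefficient of each monomial in $S^{j-1}\g$ is an equation of the form \eqref{eqn:n}. As $\n=0$, all $\partial_is$ vanish, which contradicts $j>0$. Thus $T_n=T_0\in H\otimes A_0$ for all $n$, and $\theta_A=1$ gives $T=1$.

Suppose instead that $\g$ has no nonzero finite-dimensional ideal. We claim that $(U\g^+\otimes Y)^\g=0$ for every $\g$-module $Y$. The first legs of a nonzero invariant tensor span a nonzero finite-dimensional submodule of $U\g^+$. Its top symbols span a nonzero finite-dimensional submodule of some $S^j\g$ with $j\geq1$. Their derivatives of order $j-1$ span a nonzero finite-dimensional ideal of $\g$, and the claim follows. We apply it to $Y=\n$, and to $T_n-1\in(U\g^+\otimes_\bbC B_0)^\g$.
\end{proof}

\begin{ex}
Let $\g$ be a Lie algebra of affine vector fields on $\mathbb R^m$ with traceless linear parts. If $(\xi,f)\in\n$, then taking traces gives $f=0$. So $\xi(x)$ vanishes to second order at $x$, and hence $\n=0$. This covers the translations used for Moyal-Weyl space. It also covers the Lie algebra spanned by $\partial/\partial x^i$, $\partial/\partial p_i$ and $p_i\,\partial/\partial x^j-p_j\,\partial/\partial x^i$, on which the $R$-flux twist of~\cite{MSS} is based.

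The Lie algebra of all vector fields, which is used for Einstein-Cartan geometry in~\cite{BSS2}, has no nonzero finite-dimensional ideal. Indeed, for $X\neq0$ the fields $[X,fX]=X(f)\,X$ span an infinite-dimensional space. In each of these cases the prescription of~\cite{BSS2} is the only one, at every order in $\hbar$.
\end{ex}

\begin{ex}
Faithfulness of the action does not imply uniqueness. Let $\g$ be spanned by the commuting vector fields $X_j=x^j\,\partial_y$ on $\mathbb R^2$, for $j=0,1,2$. Put $\xi=1\otimes X_2-2x\otimes X_1+x^2\otimes X_0$. Its value at $(x_0,y_0)$ is the field $(x-x_0)^2\,\partial_y$, so $(\xi,0)\in\n$. The element $X_0\otimes(\xi,0)$ is invariant. For $N\geq2$ there is therefore a lifting prescription which is not a reparametrization of the standard one. By Theorem~\ref{theo:comm} it is not commutative.
\end{ex}

\end{document}
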